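\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\operatorname}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A formula for Lagrangian approximation]{A Formula for the Lagrangian Approximation of Totally Real Concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dimitroglou Rizell's theorem that a totally real concordance in a four-dimensional symplectisation is $C^0$-close to a Lagrangian concordance with stabilised ends. The Lagrangian is written down explicitly, using a multivalued function made of a sawtooth and a square wave. The isotopy, the relative version and the number of stabilisations are all read off from this formula.
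\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Lagrangian concordance of Legendrian knots, introduced by Chantraine \cite{Cha10}, is much more restrictive than smooth concordance. For example, it is not a symmetric relation \cite{Cha15}. Much of this rigidity disappears when the knots are stabilised. Fuchs and Tabachnikov \cite{FT} showed that enough stabilisations of both signs erase the difference between smooth and Legendrian isotopy, and Lin \cite{Lin} constructed exact Lagrangian caps for suitably stabilised knots. In higher dimensions there is the $h$-principle of Eliashberg and Murphy \cite{EMu}.

For concordances, the corresponding flexibility is the approximation theorem of Dimitroglou Rizell \cite[Theorem 1.1]{DR}. It has since been used to produce non-regular and non-decomposable Lagrangian concordances \cite{DRG,Gol}. Guadagni \cite{Gua} has constructed one such concordance by hand, using diagram moves. The purpose of this note is to give a short and self-contained proof of the general theorem.

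Let $(Y,\alpha)$ be a contact three-manifold with Reeb vector field $R_\alpha$, and equip $\R_t\times Y$ with the symplectic form $\omega=d(e^t\alpha)$. Distances are measured in a fixed product metric on $\R\times Y$. A \textbf{concordance} from $K_-$ to $K_+$ is a properly embedded compact annulus $\Sigma\subset[T_-,T_+]\times Y$ that has boundary components $\{T_\pm\}\times K_\pm$ and is tangent to $\partial_t$ near them. Let $J$ be an $\omega$-compatible almost complex structure that is \textbf{cylindrical} near $t=T_\pm$, which means that it is translation invariant, preserves $\ker\alpha\subset TY$, and sends $\partial_t$ to $R_\alpha$. The concordance is \textbf{totally real} if $T\Sigma\cap JT\Sigma=\{0\}$ at every point. A \textbf{stabilisation} of an oriented Legendrian knot inserts a zig-zag into its front in a standard chart. Its sign is determined by whether the two new cusps are traversed upwards or downwards; see \cite{Etn}.

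\begin{thm}[Dimitroglou Rizell \cite{DR}]
\label{thm:main}
Let $\Sigma\subset[T_-,T_+]\times Y$ be a totally real concordance from $K_-$ to $K_+$, and let $\epsilon>0$. For every sufficiently large $T_+'$ there is a smooth isotopy $\psi^r$, $r\in[0,1]$, of $[T_-,T_+']\times Y$ that starts at the identity, preserves the boundary, and moves no point further than $\epsilon$, such that
$$L=\psi^1\bigl(\Sigma\cup([T_+,T_+']\times K_+)\bigr)$$
is a Lagrangian concordance. In particular, its ends $\Lambda_\pm$ are Legendrian $\epsilon$-approximations of $K_\pm$. The following can be arranged in addition, separately or together.
\begin{enumerate}
\item Suppose that $[T_-,T_+]\times A\subset\Sigma$ for a closed Legendrian arc $A\subset K_\pm$, and let $B\subset Y$ be an open set with $\Sigma\cap(\R\times\overline{B})\subset\R\times\OP{int}A$. Then $\psi^r$ fixes all points that lie in $\R\times A$ or in $\R\times B$.
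\item Suppose that $K_\pm$ are Legendrian, and let $k$ be any sufficiently large integer. Then $\Lambda_\pm$ is obtained from $K_\pm$ by $k$ positive and $k$ negative stabilisations.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{DR} the condition on $B$ is written as $A\cap B\subset\OP{int}A$. It has to be understood that $B$ also stays away from the rest of $\Sigma$, and (1) makes this explicit. Indeed, if $\Sigma$ is the cylinder over a non-Legendrian knot $K\supset A$, then $B=(Y\setminus K)\cup\OP{int}A$ satisfies $A\cap B\subset\OP{int}A$ but is dense in $Y$. Note that (1) keeps the entire closed strip over $A$ fixed, whatever the choice of $B$.
\end{rmk}

The idea of the proof is as follows. In suitable coordinates, and up to a small error, $\Sigma$ is the graph of a one-form $e^\tau g(\tau,\theta)\,d\theta$ on an annulus. We want to approximate this form by the differential of a multivalued function. Figure \ref{fig:waves} shows two small multivalued functions of $\theta$: a sawtooth $w$, all of whose branches have slope close to $1$, and a square wave $q$, all of whose branches have slope close to $0$. Put
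\begin{equation}
\label{eq:idea}
S=e^\tau\,(g\,w+C\,q).
\end{equation}
Then $dS$ is close to $e^\tau g\,d\theta$. Over a given point, the difference between two branches of $q$ equals that between the same two branches of $w$, up to sign. So when the constant $C$ is large, $\partial_\tau S$ separates the branches, and the graph of $dS$ is embedded.

\begin{figure}[htp]
\begin{tikzpicture}[xscale=2.3,yscale=1.1]
\foreach \j in {0,1,2,3}{
 \draw[thick,shift={(\j,2)}] (0,0)--(0.25,0.25)--(0.7,0.5)--(0.3,-0.1)--(0.7,0.1)--(0.3,-0.5)--(0.75,-0.25)--(1,0);}
\foreach \j in {0,2}{
 \draw[thick,shift={(\j,0)}] (0,0)--(0.25,0)--(0.7,0.2)--(0.3,0.4)--(0.7,0.6)--(0.3,0.8)--(0.75,1)--(1.25,1)--(1.7,0.8)--(1.3,0.6)--(1.7,0.4)--(1.3,0.2)--(1.75,0)--(2,0);}
\foreach \j in {0,1,2,3,4}{\draw[dotted] (\j,-0.2)--(\j,2.7);}
\node at (-0.2,2) {$w$};
\node at (-0.2,0.5) {$q$};
\end{tikzpicture}
\caption{Schematic fronts of the sawtooth and the square wave over four cells, with two zig-zags in each cell. The slopes approach $1$ and $0$, respectively, as the number of zig-zags grows.}
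\label{fig:waves}
\end{figure}

Three ideas are taken from \cite[Section 4]{DR}: viewing $\Sigma$ as a section of a cotangent bundle, using the long extension to absorb one component of that section, and inserting stacks of zig-zags of alternating signs whose heights grow along the concordance. In \cite{DR} the ends are first made Legendrian by a separate argument. The heights of the stacks are then found by approximating with step functions whose jumps never shrink, followed by a further interpolation. Formula \eqref{eq:idea} replaces all of these steps.

Approximation by zig-zags is classical for Legendrian curves \cite[Theorem 2.5]{Etn}, and it underlies the wrinkling theorems of Eliashberg and Mishachev \cite{EMi} and of del Pino and Toussaint \cite{dPT}. Del Pino and Nakamura \cite[Section 6]{dPN} use stabilisations in a related way, to prescribe the Hamiltonian of a Legendrian isotopy up to a small error. Passing from a family of fronts to a Lagrangian cylinder is standard; compare \cite{EG,Cha10}. None of these results is needed below, where we use only elementary differential topology.

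\section{The approximation (Proof of Theorem \ref{thm:main})}

Extend $\Sigma$ and $J$ by translation to $[T_-,+\infty)\times Y$. The phrase \emph{near the ends} refers to a neighbourhood of $\{T_-\}\cup[T_+,+\infty)$ in the first coordinate. We call a map \emph{cylindrical} if near each end it has the form $(\tau,p)\mapsto(\tau,f(p))$. Write $S^1=\R/\Z$ and choose a cylindrical parametrisation
$$\varphi\colon[T_-,+\infty)_\tau\times S^1_\theta\to\Sigma .$$
If an arc $A$ is given, we let $\{\theta\in[\frac12,1]\}$ parametrise the strip over $A$. This is possible since the rest of the original annulus is a square. We set $\ell=\frac12$ in this case, and $\ell=1$ if no arc is given. Finally, put $\beta=\varphi^*(e^t\alpha)$.

\subsection{A normal form near the concordance}

The following proposition is the only place where we use that $\Sigma$ is totally real. Its proof adapts the classical proof of Darboux's theorem by Hamiltonian flows \cite[\S 43]{Arn}.

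\begin{prp}
\label{prp:nbhd}
For some $\delta_0>0$, the map $\varphi$ extends to a cylindrical embedding
$$\Phi\colon[T_-,+\infty)_\tau\times S^1_\theta\times[-\delta_0,\delta_0]^2_{u,v}\hookrightarrow[T_-,+\infty)\times Y$$
with $\Phi(\tau,\theta,0,0)=\varphi(\tau,\theta)$ and $\Phi^*\omega=d\bigl(\beta+e^\tau(u\,d\tau+v\,d\theta)\bigr)$.
\end{prp}

\begin{proof}
Define Hamiltonian vector fields by $\iota_{X_F}\omega=dF$. Then $X_F=-J\nabla F$, where the gradient is taken in the metric $\omega(\cdot,J\cdot)$.

Regard $\tau$ and $\theta$ as functions on $\Sigma$. Extend $\tau$ to a neighbourhood so that its gradient along $\Sigma$ is tangent to $\Sigma$. Near the ends we can take $\tau=t$, since there $\nabla t=e^{-t}\partial_t$. Along $\Sigma$, the field $X_\tau$ is a nowhere vanishing section of $JT\Sigma$, so it is nowhere tangent to $\Sigma$. Near the ends it equals $-e^{-t}R_\alpha$.

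The normal bundle of $\Sigma$ is orientable, so $X_\tau$ is part of a normal frame. Hence $\Sigma$ lies in a hypersurface that is transverse to $X_\tau$ and translation invariant near the ends. Extend $\theta$ to this hypersurface, independently of $t$ near the ends. Then extend it to a neighbourhood of $\Sigma$ by making it constant along the flow lines of $X_\tau$. The result is still independent of $t$ near the ends.

Since $d\theta(X_\tau)=0$, the flows $\OP{Fl}_\tau$ and $\OP{Fl}_\theta$ of $X_\tau$ and $X_\theta$ commute, and both preserve $\tau$ and $\theta$. The map
$$\Phi_0(\tau,\theta,U,V)=\OP{Fl}_\tau^U\circ\OP{Fl}_\theta^V\circ\,\varphi(\tau,\theta)$$
therefore satisfies $\iota_{\partial_U}\Phi_0^*\omega=d\tau$ and $\iota_{\partial_V}\Phi_0^*\omega=d\theta$. So the closed form $\Phi_0^*\omega-dU\wedge d\tau-dV\wedge d\theta$ has $\partial_U$ and $\partial_V$ in its kernel. It is thus the pull-back of its restriction to $\{U=V=0\}$, which is $d\beta$. In particular $\Phi_0^*\omega$ is non-degenerate, and $\Phi_0$ is a local diffeomorphism.

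Set $\Phi(\tau,\theta,u,v)=\Phi_0(\tau,\theta,e^\tau u,e^\tau v)$. Near the ends, the fields $e^tX_\tau$ and $e^tX_\theta$ are translation invariant and tangent to the level sets of $t$, so $\Phi$ is cylindrical. The remaining part of $\Sigma$ is compact, so $\Phi$ is defined and is an embedding for small $\delta_0$.
\end{proof}

\subsection{Two preparatory lemmas}

The first lemma makes the $d\tau$-component of $\beta$ small, modulo an exact form. It is a version of \cite[Lemma 4.8]{DR}, and it is the reason for extending the concordance.

\begin{lma}
\label{lma:primitive}
Let $\delta>0$. For every sufficiently large $T_+'$ there are smooth functions $b,g$ on $[T_-,T_+']\times S^1$ with $|b|\le\delta/4$ for which
\begin{equation}
\label{eq:eta}
\Phi^*\omega=d\eta,\qquad\text{where}\quad\eta=e^\tau\bigl((u+b)\,d\tau+(v+g)\,d\theta\bigr).
\end{equation}
Near $\tau=T_-$ and $\tau=T_+'$ we have $b=0$ and $g\,d\theta=\alpha|_{TK_\pm}$. If an arc $A$ is given, then $b=g=0$ for $\theta\in[\frac12,1]$.
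\end{lma}

\begin{proof}
Near the ends we have $\beta=e^\tau\alpha|_{TK_\pm}$, so $\beta(\partial_\tau)=0$ there. Hence
$$H(\tau,\theta)=\int_{T_-}^\tau\beta(\partial_\tau)$$
is bounded and vanishes near $\tau=T_-$. For $T_+'\ge T_++1$, take a function $\chi(\tau)$ with $|\chi'|\le2$ that equals $1$ for $\tau\le T_+'-1$ and vanishes near $T_+'$. Define $b$ and $g$ by
$$\beta-d(\chi H)=e^\tau(b\,d\tau+g\,d\theta).$$
Then \eqref{eq:eta} holds. Moreover $b=-e^{-\tau}\chi'H$, so $|b|\le2e^{1-T_+'}\sup|H|$, which is at most $\delta/4$ for large $T_+'$. The last two claims hold because $\chi H$ vanishes near the boundary, and because $\beta$ and $H$ vanish on the strip over $A$.
\end{proof}

The second lemma provides a Legendrian arc that climbs a unit height with a small slope. Consider the box
$$Q_n=[0,1]_x\times\left[-\tfrac2n,\tfrac2n\right]_y\times[-1,2]_z$$
with the contact form $dz-y\,dx$.

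\begin{lma}
\label{lma:stack}
For every $n\ge1$ there is an embedded Legendrian arc $\gamma_n(s)=(x(s),y(s),z(s))$, $s\in[0,1]$, in $Q_n$ with the following properties.
\begin{enumerate}
\item[(a)] It equals $(s,0,0)$ near $s=0$ and $(s,0,1)$ near $s=1$.
\item[(b)] It is the image of the arc $\gamma_n^0(s)=(s,y(s),z(s))$ under a smooth isotopy of $Q_n$ that is supported in the interior.
\item[(c)] Its front is a stack of $n$ zig-zags without crossings. Up to Legendrian isotopy in $[0,1]\times\R^2$ relative to its ends, $\gamma_n$ is the $1$-jet of a function stabilised $n$ times with upward cusps.
\end{enumerate}
\end{lma}

\begin{proof}
Choose a smooth function $x(s)$ that equals $s$ outside $(\frac14,\frac34)$ and has exactly $2n$ critical points, all non-degenerate, with values alternately $\frac23$ and $\frac13$. It maps $[\frac14,\frac34]$ to itself and has total variation $\frac{2n}3+\frac12$ there. Choose a smooth $\rho\colon[0,1]\to[0,1]$ that equals $1$ on $[\frac14,\frac34]$ and is positive precisely on $(\frac18,\frac78)$. Put
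\begin{equation}
\label{eq:stack}
y=\frac{c\,\rho\,x'}{\sqrt{1+(x')^2}},\qquad z(s)=\int_0^s y\,x',
\end{equation}
where $c>0$ is determined by $z(1)=1$. Then $dz=y\,dx$, and (a) holds. On $[\frac14,\frac34]$ we have $z'\ge c\,(|x'|-1)$. Integrating gives $1\ge 2nc/3$, so $|y|<c<2/n$.

For $r\in[0,1]$ consider the arcs
$$\gamma_n^r(s)=\bigl((1-r)s+r\,x(s),\,y(s),\,z(s)\bigr).$$
They are injective, even after forgetting $y$. Indeed, $z$ is strictly increasing on $[\frac18,\frac78]$, and on the two remaining intervals $z$ is constant and the first coordinate is $s$. They are also immersed: where $\rho=0$ the first coordinate is $s$, where $\rho\,x'\neq0$ we have $z'>0$, and where $x'=0$ we have $y'=c\,x''\neq0$. They depend on $r$ only for $s\in[\frac14,\frac34]$, where they lie in the interior of $Q_n$. The isotopy extension theorem gives (b).

The front of $\gamma_n$ has no crossings and $2n$ cusps, all traversed upwards. Deform $x$ on $(\frac14,\frac34)$, keeping the same non-degenerate critical points, until the $n$ intervals on which it decreases have disjoint images in increasing order. By the preceding paragraph, \eqref{eq:stack} turns this deformation into a Legendrian isotopy. The final front is a graph with $n$ separate zig-zags, which proves (c).
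\end{proof}

\subsection{The Lagrangian concordance}

We work in the coordinates of Proposition \ref{prp:nbhd}, in which $\Sigma=\{u=v=0\}$.

\medskip
\emph{Step (I): Fixing the constants.}
Choose $0<\delta\le\delta_0$ so small that $\Phi$ maps every set of the form
\begin{equation}
\label{eq:block}
\{\tau\}\times[\theta_0,\theta_0+\delta]\times[-\delta,\delta]^2
\end{equation}
to a set of diameter less than $\epsilon$. In case (1), we also require that the image of $\{\theta\in[0,\ell],\ |u|,|v|\le\delta\}$ is disjoint from $\R\times\overline{B}$. Both are possible by compactness, since $\Phi$ is cylindrical.

Take $T_+'$, $b$ and $g$ from Lemma \ref{lma:primitive}, and write $I=[T_-,T_+']$. Choose a constant $C\ge1$ and an integer $N$ with
$$C>\max_{I\times S^1}\bigl(|g|+|g_\tau|+|g_\theta|\bigr),\qquad N\ge10\,C/\delta,$$
where subscripts denote partial derivatives. Divide $[0,\ell]$ into the $2N$ cells $[jh,(j+1)h]$, $j=0,\dots,2N-1$, of length $h=\ell/(2N)\le\delta$. For each cell pick an integer $n_j\ge N$.

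\medskip
\emph{Step (II): The formula on one cell.}
Write $z_j=z$ for even $j$ and $z_j=1-z$ for odd $j$. Define a map $\Theta_j(\tau,x,y,z)=(\tau,\theta,u,v)$ on $I\times Q_{n_j}$ by
\begin{equation}
\label{eq:theta}
\begin{aligned}
\theta&=h\,(j+x),\\
u&=h\,\bigl((g+g_\tau)(x-z)+Cz_j\bigr)-b,\\
v&=h\,g_\theta\,(x-z)+\bigl((-1)^jC-g\bigr)\,y,
\end{aligned}
\end{equation}
where $b$, $g$ and the derivatives of $g$ are evaluated at $(\tau,\theta)$. This map has three properties.

First, its image lies in $\{|u|,|v|\le\delta/2\}$. Indeed, $|x-z|\le2$, $|z_j|\le2$ and $|y|\le2/N$ on $Q_{n_j}$, so
$$|u|\le4hC+\frac\delta4\le\frac{2C}N+\frac\delta4\le\frac\delta2,\qquad|v|\le2hC+\frac{4C}N\le\frac{5C}N\le\frac\delta2 .$$

Second, it is an embedding. For fixed $(\tau,x)$ the map $(y,z)\mapsto(u,v)$ is affine, and it is invertible because
\begin{equation}
\label{eq:triangular}
\frac{\partial u}{\partial y}=0,\qquad\frac{\partial u}{\partial z}=h\bigl((-1)^jC-g-g_\tau\bigr)\neq0,\qquad\frac{\partial v}{\partial y}=(-1)^jC-g\neq0 .
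\end{equation}

Third, it takes cylinders over Legendrian arcs to Lagrangians. To see this, consider
$$S_j=h\,e^\tau\bigl(g\,(x-z)+Cz_j\bigr),$$
which is \eqref{eq:idea} with $w=h(x-z)$ and $q=hz_j$. Using $d\theta=h\,dx$ we compute
$$dS_j=e^\tau(u+b)\,d\tau+e^\tau\bigl(h\,g_\theta\,(x-z)+g\bigr)\,d\theta+h\,e^\tau\bigl((-1)^jC-g\bigr)\,dz,$$
and hence
$$\Theta_j^*\eta=dS_j-h\,e^\tau\bigl((-1)^jC-g\bigr)(dz-y\,dx).$$
So $\Theta_j^*\eta$ is exact on $I\times\gamma_{n_j}$. By \eqref{eq:eta},
$$L_j=\Theta_j(I\times\gamma_{n_j})$$
is an embedded Lagrangian lying over the $j$-th cell.

\medskip
\emph{Step (III): Joining the cells.}
Let $e_i=0$ for even $i$ and $e_i=1$ for odd $i$. By Lemma \ref{lma:stack}(a), on either side of the wall $\{\theta=ih\}$ we have $y=0$, $h(x-z)=\theta-ih$ and $z_j=e_i$. So near this wall both adjacent pieces lie in the same graph
\begin{equation}
\label{eq:wall}
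u=(g+g_\tau)(\theta-ih)+hCe_i-b,\qquad v=g_\theta\,(\theta-ih).
\end{equation}
If $\ell=1$, this includes the wall $\theta=0=2Nh$, since $e_0=e_{2N}$. If $\ell=\frac12$, then for $i=0$ and $i=2N$ the graph \eqref{eq:wall} continues into the strip over $A$ as $\{u=v=0\}$, since there $b=g=0$ and $e_i=0$.

Thus the pieces $L_j$, together with the strip over $A$ if there is one, form a smooth embedded Lagrangian annulus $L$. For the same reason, the pieces $\Theta_j(I\times\gamma^0_{n_j})$ and the strip form the graph $\Gamma$ of a smooth map
$$(u_0,v_0)\colon I\times S^1\to[-\delta/2,\delta/2]^2$$
that vanishes on the strip.

\medskip
\emph{Step (IV): The isotopy.}
Let $\mu(u,v)$ be a bump function that is supported in $(-\delta,\delta)^2$ and equals $1$ on $[-\delta/2,\delta/2]^2$. Let $\psi_1^r$ be the flow of the vector field
$$\mu(u,v)\,(u_0\,\partial_u+v_0\,\partial_v).$$
Its time-one map takes $\{u=v=0\}$ to $\Gamma$. Next, apply the isotopy of Lemma \ref{lma:stack}(b) to the second factor of $I\times Q_{n_j}$, conjugate by $\Theta_j$, and extend by the identity. Doing this in all cells gives an isotopy $\psi_2^r$ whose time-one map takes $\Gamma$ to $L$. Set $\psi^r=\psi_2^r\circ\psi_1^r$, transported by $\Phi$ and extended by the identity to $I\times Y$.

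This isotopy preserves each block $\{\tau\}\times[jh,(j+1)h]\times[-\delta,\delta]^2$ and fixes all points outside these blocks. Each block is contained in a set of the form \eqref{eq:block}. Hence $\psi^r$ preserves the boundary of $I\times Y$ and moves no point further than $\epsilon$. In case (1) it fixes all points with $\theta\in[\frac12,1]$, and by the choice of $\delta$ it is the identity on $I\times B$. This proves (1).

\medskip
\emph{Step (V): The ends.}
Near $\partial I$ we have $b=0$, and $g$ is independent of $\tau$. So the right-hand sides of \eqref{eq:theta} are independent of $\tau$ there. Since $\Phi$ is cylindrical, $L$ is tangent to $\partial_t$ near its boundary, and is therefore a Lagrangian concordance. Its ends $\Lambda_\pm$ are Legendrian because $\iota_{\partial_t}\omega=e^t\alpha$.

It remains to prove (2). If $K_\pm$ are Legendrian, then also $g=0$ near $\partial I$. There \eqref{eq:eta} gives
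$$\Phi^*\alpha=e^{-\tau}\iota_{\partial_\tau}d\eta=-(du-v\,d\theta).$$
So $(\theta,u,v)$ are standard coordinates around $K_\pm=\{u=v=0\}$, with front projection $(\theta,u)$. By \eqref{eq:theta}, the front of $\Lambda_\pm$ is the square wave $u=hCz_j$. It rises through $n_j$ zig-zags in each even cell and descends through $n_j$ zig-zags in each odd cell.

By Lemma \ref{lma:stack}(c), $\Lambda_\pm$ is thus $K_\pm$ with $\sum_{j\text{ even}}n_j$ stabilisations of one sign and $\sum_{j\text{ odd}}n_j$ of the other. The Legendrian isotopies used in this identification can be kept inside the chart, by first applying a contact contraction $(u,v)\mapsto(\sigma u,\sigma v)$ with $\sigma>0$ small. They do not move $A$. Given any $k\ge N^2$, we choose the integers $n_j\ge N$ so that both sums equal $k$. \qed

\begin{rmk}
The two signs of stabilisation come from the alternating sign in \eqref{eq:theta}. By \eqref{eq:triangular}, embeddedness only needs the $C$-term to dominate, with either sign. The alternation is what keeps the square wave, and hence $u$, small.
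\end{rmk}

\end{document}
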